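\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{On function field Mordell-Lang without Manin-Mumford}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\maketitle

\begin{abstract}
We give a short direct proof of function field Mordell-Lang for abelian
varieties of trace zero, in all characteristics. Benoist, Bouscaren and
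Pillay deduced this statement from function field Manin-Mumford. Here
neither Manin-Mumford nor model theory is needed. In positive
characteristic the proof works with tangent spaces: the Dieudonn\'e-Manin
classification forces a certain Gauss map to be constant, and an action of
the symmetric group then forces the subvariety to be a coset. In
characteristic $0$ we follow Buium and Pillay.
\end{abstract}

\section{Introduction}

The theorem proved in this paper is known, and our aim is to give it an
easy proof. Let $A$ be an abelian variety over a function field, no part of
which comes from the constants. The theorem says that a subvariety of $A$
meeting a finite rank subgroup in a Zariski-dense set is a translate of an
abelian subvariety. (In characteristic $p$, ``finite rank'' allows division
only by integers prime to $p$.)

The main result of Benoist, Bouscaren and Pillay \cite{BBP} is that this
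follows from function field Manin-Mumford. Their deduction also needs the
``Theorem of the Kernel'', a theorem of Wagner on groups of finite Morley
rank, and either the socle theorem or a quantifier elimination theorem,
according to the characteristic. We prove the conclusion outright, so that
their implication follows a fortiori. None of these ingredients is used or
reproved.

In characteristic $0$ a short proof already exists. It is due to Pillay
\cite{Pillay}, builds on Buium \cite{Buium}, and uses higher order Gauss
maps; see also \cite{PZ}. We include a version of it in Section
\ref{char0}, and claim no novelty there.

The difficulty lies in characteristic $p$. After partial results of
Abramovich and Voloch \cite{AV}, the theorem was proved by Hrushovski
\cite{Hrushovski} using the dichotomy for Zariski geometries. The
algebraic-geometric proofs of R\"ossler \cite{R} and P.~Ziegler
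\cite{Ziegler} (for finitely generated groups) and of Corpet \cite{C} all
rest on the Pink-R\"ossler classification of subvarieties invariant under
an isogeny \cite{PR}, or on its consequences such as Manin-Mumford. Another
proof of R\"ossler \cite{R2} treats smooth subvarieties. The Gauss map
method of \cite{PZ} is obstructed by inseparability, and \cite{BBP} records
as open the question of whether it can be repaired.

Our argument is of this last kind, but uses only the ordinary, first order
Gauss map. Consider subvarieties $Z_0,Z_1,\ldots$ of an abelian variety over
a separably closed field $K$, all defined over $K$, with $pZ_{n+1}=Z_n$. Let
$E$ be the union of their function fields. There are three steps.
\begin{enumerate}
\item After an isogeny, the Gauss map of some $Z_n$ has its coordinates in
$\bigcap_e E^{p^e}$. This comes from comparing the leading terms of two
power series (Proposition \ref{gauss}).
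\item If the trace is zero, $\bigcap_e E^{p^e}$ is the field of constants
(Proposition \ref{noconstants}). So this Gauss map is constant.
\item Apply this with $Z_0=X^m+\Delta\subseteq A^m$, where $X$ is the given
subvariety and $\Delta$ is the diagonal. The constant tangent space is a
representation of the symmetric group, and its dimension is impossible
unless $X$ is a translate of an abelian subvariety (Section \ref{charp}).
\end{enumerate}
Besides basic algebraic geometry, these steps use only Mac Lane's
separability criterion, classical facts on abelian varieties, and the
Dieudonn\'e-Manin classification.

Several of the ideas are borrowed. Using divisibility by $p^e$ to descend to
$p^e$-th powers goes back at least to \cite{AV}, and our pigeonhole argument
on cosets of $p\Gamma$ is the usual one \cite{AV,Hrushovski}. Multiplication
by $p$ is compared with Frobenius, slope by slope, in \cite{PR} and
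\cite{Ziegler}; together with \cite{PZ} these are the closest earlier works.
Step 2 is a field-theoretic form of the orthogonality of $p^\infty A$ to the
constants, known from \cite{Hrushovski}. The variety $X^m+\Delta$ is, modulo
$\Delta$, the image of the Faltings-Zhang map \cite{Faltings,Zhang}. What
seems to be new is that first order information survives inseparability
(step 1), and that it suffices (step 3).

\section{Preliminaries}

Throughout, $k$ is an algebraically closed field. All fields lie in a large
algebraically closed field $\Omega$, and varieties are identified with their
$\Omega$-points. Subvarieties are closed and irreducible. A variety is
\emph{defined over} $L$ if it comes from a geometrically integral
$L$-scheme; equivalently, it is the locus of a point generating a regular
extension of $L$. A subvariety with a dense set of $L$-points is defined
over $L$. A \emph{coset} is a translate of an abelian subvariety. For a field
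$E$ of characteristic $p$ we put $E^{p^\infty}=\bigcap_e E^{p^e}$.

We will prove the following two statements.

\vspace{4mm}
\noindent
{\bf Statement of function field Mordell-Lang in characteristic $0$.}
Suppose that $K$ is algebraically closed and carries a derivation $\partial$
with field of constants $k$. Let $A/K$ be an abelian variety of $k$-trace
$0$, and $\Gamma\leq A(K)$ a subgroup with
$\dim_{\mathbb Q}\Gamma\otimes\mathbb Q$ finite. Then every subvariety $X$ of
$A$ in which $X\cap\Gamma$ is dense is a coset.

\vspace{4mm}
\noindent
{\bf Statement of function field Mordell-Lang in characteristic $p>0$.}
Suppose that $K$ is separably closed and $K^{p^\infty}=k$. Let $A/K$ be an
abelian variety of $k$-trace $0$, and $\Gamma\leq A(K)$ a subgroup with
$\Gamma/p\Gamma$ finite. Then every subvariety $X$ of $A$ in which
$X\cap\Gamma$ is dense is a coset.

\vspace{4mm}
\noindent
These contain the statements of \cite{BBP}. In characteristic $0$, take
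$K=\C(t)^{\alg}$ and $\partial=d/dt$. In characteristic $p$, take
$k=\F_p^{\alg}$ and $K=k(t)^{\sep}$. Looking at degrees gives
$k(t)^{p^\infty}=k$, so $K^{p^\infty}=k$ by Lemma \ref{fields}(ii) below.
Moreover, if $\Gamma$ lies in the prime-to-$p$ division hull of a finitely
generated group, then $\Gamma\otimes\mathbb Z_{(p)}$ is finitely generated
over $\mathbb Z_{(p)}$, so $\Gamma/p\Gamma$ is finite.

From now on $K$ is as in one of the two statements, and $A$ is an abelian
variety over $K$ of dimension $g$ and $k$-trace $0$.

\subsection{The trace, and a descent lemma}

To say that $A$ has $k$-trace $0$ is to say that it receives no nonzero
homomorphism from an abelian variety defined over $k$. We need the following
classical consequences (see \cite[Chapter II]{Lang}).

\begin{Fact}\label{trace}
Let $L\supseteq K$ be a field, and $A'$ a quotient of a power of $A_L$.\\
(i) $A'$ has $k$-trace $0$.\\
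(ii) If $W$ is a variety over $k$, every rational map from $W_L$ to $A'$ is
constant.
\end{Fact}

\noindent
{\em Comments.} By Chow's theorem, abelian varieties over the separably
closed field $K$ acquire no new homomorphisms over $L$. By Poincar\'e
reducibility, $A'$ maps to a power of $A_L$ with finite kernel. This gives
(i). A map as in (ii) factors, up to translation, through a homomorphism
from the Albanese variety of $W$, which is defined over $k$.

\medskip
The trace hypothesis is used, in both characteristics, only through the next
lemma. For a closed subset $P$ of $A$, let $\Stab(P)$ be the closed subgroup
$\{a: P+a=P\}=\{a:P+a\subseteq P\}$.

\begin{Lemma}\label{descent}
Let $L\supseteq K$ be algebraically closed, and let $M\supseteq k$ be a field
algebraically independent from $L$ over $k$. Let $Y$ be a subvariety of $A$
and $P$ a nonempty closed subset of $Y$, both over $L$, and let $y$ be a
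generic point of $Y$ over $L$. Suppose that $P-y$ is invariant under
$\mathrm{Aut}(\Omega/LM)$. Then $P=Y$, and $Y$ is a coset.
\end{Lemma}

\begin{proof}
Let $S=\Stab(P)$. For $\sigma\in\mathrm{Aut}(\Omega/LM)$ we have
$P-\sigma y=P-y$, so $\sigma$ fixes the image $\bar y$ of $y$ in $A/S$. Hence
$\bar y$ is rational over the perfect closure $LM^{1/p^\infty}$ of $LM$ (read
$LM$ in characteristic $0$). So it is rational over $LM_0$ for some field
$M_0=k(W)$, finitely generated over $k$ and algebraically independent from
$L$. As $LM_0$ is the function field of $W_L$, the point $\bar y$ is a
rational map from $W_L$ to $A/S$. By Fact \ref{trace}, $\bar y\in(A/S)(L)$.
Thus $Y$ lies in a single translate of $S$, and for $b\in P$ we get
$b+S\subseteq P\subseteq Y\subseteq b+S$.
\end{proof}

\subsection{Separable extensions and formal groups}

Here the characteristic is $p>0$. We use Mac Lane's criterion
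\cite{MacLane}: an extension $E/L$ is separable if and only if $E^{p^e}$ and
$L$ are linearly disjoint over $L^{p^e}$ for all $e$, if and only if some
(equivalently, every) $p$-basis of $L$ remains $p$-independent in $E$.

\begin{Lemma}\label{fields}
Let $E/L$ be a separable extension, with $L^{p^\infty}=k$.\\
(i) $E^{p^\infty}$ and $L$ are linearly disjoint over $k$.\\
(ii) $(L^{\sep})^{p^\infty}=k$.\\
(iii) If $L\subseteq F\subseteq E$ and $F=LF^p$, then $E/F$ is separable.
\end{Lemma}

\begin{proof}
(i) A minimal $L$-linearly dependent subset of $E^{p^\infty}$ satisfies a
unique relation $c_1=\sum_{i>1}l_ic_i$ over $L$. By Mac Lane's criterion it
is dependent over every $L^{p^e}$, so $l_i\in L^{p^\infty}=k$.\\
(ii) By (i), $(L^{\sep})^{p^\infty}$ is algebraically independent from $L$
over $k$. It is also algebraic over $L$, so it is algebraic over $k$.\\
(iii) A $p$-basis of $L$ is $p$-independent in $E$ and generates $F$ over
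$F^p$. So it is a $p$-basis of $F$ which remains $p$-independent in $E$.
\end{proof}

The following form of the Dieudonn\'e-Manin classification can be found in
\cite[Chapter II]{Manin} or \cite[Chapter IV]{Demazure}.

\begin{Fact}\label{DM}
Over an algebraically closed field of characteristic $p$, the formal group of
an abelian variety is isogenous to a product of formal Lie groups $G_{a,b}$,
with $a\geq1$ and $b\geq0$ coprime. The group $G_{a,b}$ is defined over
$\F_p$, and its Frobenius endomorphism satisfies $\mathrm{Fr}^{a+b}=[p^a]$.
\end{Fact}

\begin{Definition}
We call $A$ {\em monomial} if there are formal coordinates $u_1,\ldots,u_g$ at
the origin, over $K^{\alg}$, an integer $s\geq1$, and powers
$q_1,\ldots,q_g>1$ of $p$, such that
$$[p^s](u_1,\ldots,u_g)=(u_1^{q_1},\ldots,u_g^{q_g}),$$
and such that the linear forms $du_1,\ldots,du_g$ on $\Lie A$ are defined
over $K$.
\end{Definition}

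Note that only the linear parts of the $u_i$ have to be defined over $K$.
Powers of a monomial abelian variety are monomial.

\begin{Corollary}\label{monomial}
Over some finite extension $K'$ of $K$ there is a bijective isogeny from $A$
to a monomial abelian variety. The field $K'$ is again separably closed, with
$K'^{p^\infty}=k$.
\end{Corollary}

\begin{proof}
Over $K^{\alg}$, let $N$ be the kernel of an isogeny from the formal group of
$A$ to a product $H$ of groups $G_{a,b}$. It is a finite infinitesimal
subgroup scheme of $A$, and $A/N$ has formal group $H$. Take coordinates over
$\F_p$ on each factor, and let $s$ be a common multiple of the integers $a$.
On $G_{a,b}$, the map $[p^s]$ raises each coordinate to the power
$p^{s(a+b)/a}$. Choose $K'$ over which $N$ and the $du_i$ are defined. As
$K'^{p^e}\subseteq K$ for some $e$, we have $K'^{p^\infty}=k$.
\end{proof}

\section{Constant Gauss maps in characteristic $p$}

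The \emph{Gauss map} of a subvariety $Z$ of $A$ sends a smooth point $z$ to
the subspace $T_0(Z-z)$ of $\Lie A$. This section is devoted to the following
result.

\begin{Theorem}\label{main}
Suppose that $A$ is monomial and has $k$-trace $0$. Let $Z_0,Z_1,\ldots$ be
subvarieties of $A$, defined over $K$, with $pZ_{n+1}=Z_n$ for all $n$. Then
the Gauss map of some $Z_n$ is constant.
\end{Theorem}

By a \emph{chain} we mean a sequence $x=(x_n)_{n\geq0}$ in $A(\Omega)$ with
$px_{n+1}=x_n$. Chains are added termwise. For $L\supseteq K$ we write $L(x)$
for the increasing union of the fields $L(x_n)$; it is algebraic over
$L(x_0)$. Since $[p]$ factors through the relative Frobenius of $A$, we have
$L(x_n)\subseteq L\cdot L(x_{n+1})^p$, and so
\begin{equation}\label{relperfect}
L(x)=L\cdot L(x)^p.
\end{equation}

In the situation of the theorem, choose a chain $z$ with $z_n\in Z_n$ and
$z_0$ generic over $K$. Then each $z_n$ is generic in $Z_n$, by dimension. So
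$K(z)/K$ is separable. Let $T_n=T_0(Z_n-z_n)$. By means of
$du_1,\ldots,du_g$ we view $T_n$ as a subspace of $\Omega^g$, defined over
$K(z)$.

\begin{Proposition}\label{gauss}
For some $n$, the subspace $T_n$ of $\Omega^g$ is defined over
$K(z)^{p^\infty}$.
\end{Proposition}

\begin{proof}
Each $T_n$ projects isomorphically onto $\Omega^I$ for some
$I\subseteq\{1,\ldots,g\}$. Fix one $I$ which works for $T_{sn}$ for all $n$
in an infinite set $\mathcal N$. For $n\in\mathcal N$, the formal completion
of $Z_{sn}-z_{sn}$ at its smooth point $0$ is then a graph
$$u_j=h_{j,n}\big((u_i)_{i\in I}\big)=\sum_{i\in I}c_{ji}(n)\,u_i+
(\text{higher order terms}),\qquad j\notin I.$$
The power series $h_{j,n}$ have coefficients in $\Omega$. Their linear parts
are the equations of $T_{sn}$, so $c_{ji}(n)\in K(z)$.

Let $n<n'$ be in $\mathcal N$, and put $e=n'-n$. Multiplication by $p^{se}$
maps $Z_{sn'}-z_{sn'}$ into $Z_{sn}-z_{sn}$, and raises the $i$-th coordinate
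to the power $q_i^e$. Therefore
$$h_{j,n'}\big((u_i)_{i\in I}\big)^{q_j^e}=
h_{j,n}\big((u_i^{q_i^e})_{i\in I}\big).$$
Setting all the variables but $u_i$ equal to $0$ gives
$$c_{ji}(n')^{q_j^e}\,u_i^{q_j^e}+O\big(u_i^{2q_j^e}\big)=
c_{ji}(n)\,u_i^{q_i^e}+O\big(u_i^{2q_i^e}\big).$$
Comparing the lowest terms, we find:
\begin{itemize}
\item if $q_i<q_j$, then $c_{ji}(n)=0$;
\item if $q_i>q_j$, then $c_{ji}(n')=0$;
\item if $q_i=q_j$, then $c_{ji}(n)=c_{ji}(n')^{q_i^e}$.
\end{itemize}
Now let $n$ be any element of $\mathcal N$ other than the least. By the first
two points, $c_{ji}(n)=0$ when $q_i\neq q_j$. By the third, with $n'$
arbitrarily large, the remaining $c_{ji}(n)$ lie in $K(z)^{p^\infty}$.
\end{proof}

It remains to see that $K(z)^{p^\infty}=k$. For the induction we let the base
field vary. Call a field $L\supseteq K$ \emph{admissible} if it is separably
closed and $L^{p^\infty}=k$.

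\begin{Proposition}\label{noconstants}
Let $L$ be admissible, and let $x$ be a chain with $L(x)/L$ separable. Then
$L(x)^{\sep}$ is admissible.
\end{Proposition}

\begin{proof}
The extension $L(x)/L$ is regular, so the locus $X_n$ of $x_n$ is a subvariety
defined over $L$, and $pX_{n+1}=X_n$.

\medskip\noindent
{\em The case where $X_0$ is a coset}, of the abelian subvariety $B$ say.
Then each $X_n$ is an irreducible component of $[p^n]^{-1}X_0$, so is a coset
of $B$ too. Let $M=L(x)^{p^\infty}$. By Lemma \ref{fields}(i), $M$ is linearly
disjoint from $L$ over $k$. By Lemma \ref{fields}(ii), it suffices to show
that $M=k$.

Let $\Theta$ be the prime-to-$p$ torsion of $B$. It is dense in $B$, consists
of $L$-points, and multiplication by $p$ is bijective on it. For
$\tau\in\Theta$, the substitution $x_n\mapsto x_n+p^{-n}\tau$ ($n\geq0$) is an
$L$-automorphism of $L(x)$, and so preserves $M$.

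Take $c\in M$, and write $c=f(x_n)$ for some $n$ and some $f\in L(X_n)$. By
the previous paragraph, $f(x_n+\tau)\in M$ for all $\tau\in\Theta$. (These
values are defined, as $x_n+\tau$ is generic in $X_n$.) Since $\Theta$ is
dense, the rational function $b\mapsto f(x_n+b)$ on $B$ is fixed by
$\mathrm{Aut}(\Omega/L^{\alg}M)$. Hence so is its polar set $P-x_n$, where
$P\subsetneq X_n$ is the polar set of $f$. By Lemma \ref{descent}, $P$ must be
empty. So $f$ is constant, and $c\in L\cap M=k$.

\medskip\noindent
{\em The general case.} We use induction on $d=\dim X_0$, for all $L$ at once.
If $d=0$ then $X_0$ is a coset. Otherwise let $x^1=x,x^2,x^3,\ldots$ be
algebraically independent copies of $x$ over $L$, and consider the chains
$y^j=x^1+\cdots+x^j$. The locus of $y^j_0$ is the $j$-fold sum
$Y_j=X_0+\cdots+X_0$. Let $r\geq1$ be least with $\dim Y_{r+1}=\dim Y_r$. Then
$Y_r+a=Y_{r+1}$ for every $a\in X_0$. So $\Stab(Y_r)$ contains $X_0-X_0$,
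hence contains $Y_r-Y_r$, and $Y_r$ is a coset.

For $1\leq j\leq r$ put
$$L_j=L(y^j,y^{j+1},\ldots,y^r)^{\sep}.$$
A compositum of algebraically independent regular extensions is regular, so
$L_1=L(x^1,\ldots,x^r)^{\sep}$ is separable over $L$. By (\ref{relperfect}),
and because $F^{\sep}=F\cdot(F^{\sep})^p$ for any field $F$, we have
$L_j=LL_j^p$. So $L_1$ is separable over each $L_j$, by Lemma
\ref{fields}(iii).

The field $L_r$ is admissible by the coset case. Suppose that $j<r$ and that
$L_{j+1}$ is admissible. As $L(y^j,y^{j+1})=L(y^j,x^{j+1})$, the transcendence
degree of the separable extension $L_{j+1}(y^j)/L_{j+1}$ is at most
$$\dim Y_j+d-\dim Y_{j+1}<d.$$
By the induction hypothesis, $L_j=L_{j+1}(y^j)^{\sep}$ is admissible. We
conclude that $L_1$ is admissible, and therefore so is its subfield
$L(x)^{\sep}$.
\end{proof}

By the two propositions, some $T_n$ is defined over $k\subseteq K$. The Gauss
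map of $Z_n$ is defined over $K$ and sends a generic point to a $K$-point, so
it is constant. This proves Theorem \ref{main}.

\section{Deriving function field Mordell-Lang}

\subsection{The characteristic $0$ case}\label{char0}

Let $K,\partial,A,\Gamma,X$ be as in the characteristic $0$ statement. The
argument is that of \cite{Pillay}, arranged so as to end with Lemma
\ref{descent}. We recall the basic properties of the jet groups of $A$
(\cite{Buium}, \cite[Chapter 3]{Buium-book}). In local coordinates,
$\nabla_n(a)$ below is just $(a,\partial a,\ldots,\partial^na)$.

\begin{Fact}\label{jets}
There are commutative algebraic groups
$A=J^0\leftarrow J^1\leftarrow J^2\leftarrow\cdots$ over $K$, each an extension
of the previous one by a vector group, and compatible homomorphisms
$\nabla_n:A(K)\to J^n(K)$, with $\nabla_0=\mathrm{id}$, having the following
property. For each regular function $h$ on an open set $U\subseteq J^n$, over
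$K$, there is a regular function $h'$ on the preimage of $U$ in $J^{n+1}$ with
$h'(\nabla_{n+1}a)=\partial(h(\nabla_na))$ whenever $\nabla_na\in U$.
\end{Fact}

\begin{Lemma}[Buium]\label{Dgroup}
There are a commutative algebraic group $G$ over $K$ containing $\Gamma$ as a
dense group of $K$-points, a homomorphism $\pi:G\to A$ which is the identity
on $\Gamma$, and a derivation $D$ of the local ring $\OO=\OO_{G,0}$ extending
$\partial$, such that $D$ preserves the ideal of every subvariety through $0$
in which the points of $\Gamma$ are dense.
\end{Lemma}

\begin{proof}
Let $G_n$ be the Zariski closure of $\nabla_n\Gamma$. In characteristic $0$,
commutative unipotent groups are vector groups. So the identity component
$G_n^0$ is an extension of an abelian subvariety $B$ of $A$ by a vector group
$V$. There is an exact sequence of $K$-vector spaces
$$\Hom(G_n^0,\Ga)\to\Hom(V,\Ga)\to\Ext(B,\Ga),$$
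whose last term has dimension $\dim B$ \cite[Chapter VII]{Serre}. By density,
the first term embeds in $\Hom(G_n^0\cap\nabla_n\Gamma,K)$. Hence
$\dim G_n\leq 2g+\dim_{\mathbb Q}\Gamma\otimes\mathbb Q$ for all $n$.

The maps $G_{n+1}\to G_n$ are surjective, and their kernels are vector groups.
So one of them is an isomorphism. Put $G=G_n\cong G_{n+1}$, and identify
$\Gamma$ with its image. By Fact \ref{jets}, for each $h\in\OO$ there is
$Dh\in\OO$ with $(Dh)(\gamma)=\partial(h(\gamma))$ for all $\gamma\in\Gamma$ in
a Zariski neighbourhood of $0$. By density this formula determines $Dh$, and
shows that $D$ is a derivation with the required property.
\end{proof}

\noindent
{\bf Proving Mordell-Lang.}
Let $Y$ be an irreducible component of the closure of $X\cap\Gamma$ in $G$
such that $\pi(Y)$ is dense in $X$, and let $U$ be its smooth locus. Let $\m$
be the maximal ideal of $\OO$. For $y\in U$, let $\phi_N(y)$ be the image of
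the ideal of $Y-y$ in $(\OO/\m^N)\otimes_K\Omega$. As $U$ is smooth, $\phi_N$
is a morphism from $U$ to a Grassmannian. The closed sets
$\{(y,y'):\phi_N(y)=\phi_N(y')\}$ decrease with $N$, so they stabilize. By
Krull's intersection theorem we can therefore fix $N$ such that
\begin{equation}\label{separate}
\phi_N(y)=\phi_N(y')\quad\Longrightarrow\quad Y-y=Y-y'.
\end{equation}

By Lemma \ref{Dgroup}, $D$ preserves $\m$, so acts on $\OO/\m^N$, and it
preserves $\phi_N(\gamma)$ for $\gamma\in U\cap\Gamma$. By the existence of
Picard-Vessiot extensions \cite[Chapter 1]{vdPS}, there is an algebraically
closed differential field $L\supseteq K$, with constants $k$, over which
$\OO/\m^N$ has a basis killed by $D$. In this basis every $D$-stable subspace
is defined over $k$. Indeed, the derivative of a vector of its reduced echelon
basis lies in the subspace and has all pivot entries zero, so it vanishes.

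Thus, in this basis, $\phi_N$ maps a dense subset of $U$ to $k$-points, and
the closure of $\phi_N(U)$ is defined over $k$. Let $y$ be generic in $Y$ over
$L$. Then $M=k(\phi_N(y))$ is algebraically independent from $L$ over $k$. By
(\ref{separate}), $Y-y$ is invariant under $\mathrm{Aut}(\Omega/LM)$. So is
$X-\pi(y)$, the closure of its image in $A$. As $\pi(y)$ is generic in $X$,
Lemma \ref{descent} with $P=X$ shows that $X$ is a coset. \qed

\subsection{The characteristic $p$ case}\label{charp}

In characteristic $p$ a constant Gauss map does not by itself make a
subvariety a coset: think of a graph $v=h(u^p)$. Symmetry makes up for this.
Write $\Delta$ for the diagonal of $A^m$.

\begin{Lemma}\label{symmetric}
Let $m\geq2$ be prime to $p$. Let $Z$ be a subvariety of $A^m$, stable under
permutations of the factors and under translation by $\Delta$. If the Gauss
map of $Z$ is constant, then $m-1$ divides $\dim Z-g$.
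\end{Lemma}

\begin{proof}
The value $T$ of the Gauss map contains $\Lie\Delta$ and is stable under the
symmetric group $S_m$. As $p\nmid m$, the representation
$\Lie A^m/\Lie\Delta$ is a sum of $g$ copies of
$H=\{v\in\Omega^m:\sum v_i=0\}$. Now $H$ is irreducible. Indeed, a nonzero
$v\in H$ has $v_i\neq v_j$ for some $i,j$, and then $v-(ij)v$ is a nonzero
multiple of $e_i-e_j$, whose orbit spans $H$. So $T/\Lie\Delta$ is a direct sum
of copies of $H$, which has dimension $m-1$.
\end{proof}

\noindent
{\bf Proving Mordell-Lang.}
Let $K,A,\Gamma,X$ be as in the characteristic $p$ statement. By Corollary
\ref{monomial} and Fact \ref{trace}(i), we may replace $K$ by a finite
extension, and $A,\Gamma,X$ by their images under a bijective isogeny, so as
to make $A$ monomial. Put $d=\dim X$ and $S=\Stab(X)$.

We first check that, for all large $m$,
\begin{equation}\label{dimension}
\dim(X^m+\Delta)=md+g-\dim S.
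\end{equation}
The fibre of the sum map $X^m\times\Delta\to X^m+\Delta$ above
$(b_1,\ldots,b_m)$ is isomorphic to $\bigcap_i(b_i-X)$, which is a union of
translates of $S$. Moreover $\bigcap_{b\in X}(b-X)=S$, so by Noetherianity
some fibre is isomorphic to $S$ once $m$ is large. The least dimension of a
fibre is then $\dim S$, which gives (\ref{dimension}). Fix such an $m$, prime
to $p$ and greater than $d+1$.

Next we construct subvarieties $X=X_0,X_1,\ldots$ of $A$, each meeting $\Gamma$
in a dense set, and $\gamma_n\in\Gamma$, with $X_n=\gamma_n+pX_{n+1}$. Given
$X_n$, one of the finitely many classes $\gamma_n+p\Gamma$ meets it in a dense
set. So the finite map $a\mapsto\gamma_n+pa$ sends the closure of
$\{\gamma\in\Gamma:\gamma_n+p\gamma\in X_n\}$ onto $X_n$. Take for $X_{n+1}$ an
irreducible component of this closure which is sent onto $X_n$.

The $X_n$ have dense sets of $K$-points, so they are defined over $K$, and so
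are the subvarieties
$$Z_n=X_n^m+\Delta\subseteq A^m.$$
Since $\Delta$ absorbs the translations by $\gamma_n$, we have $pZ_{n+1}=Z_n$.
By Theorem \ref{main}, applied to $A^m$, some $Z_n$ has constant Gauss map. By
Lemma \ref{symmetric} and (\ref{dimension}), $m-1$ divides
$$\dim Z_n-g=\dim Z_0-g=(m-1)d+(d-\dim S).$$
As $0\leq d-\dim S<m-1$, we obtain $\dim S=d$. So $X$ is a translate of the
identity component of $S$. \qed

\end{document}
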